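\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theo}{Theorem}[section]
\newtheorem{lem}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\theoremstyle{definition}
\newtheorem{rem}[theo]{Remark}

\newcommand{\K}{\mathbb K}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\F}{\mathcal F}
\newcommand{\X}{\mathcal X}
\newcommand{\biv}{\partial_x\wedge\partial_y}
\DeclareMathOperator{\dv}{div}

\begin{document}

\begin{center}
{\bf\Large Poisson cohomology in dimension two: a short proof}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
Monnier computed the local Poisson cohomology of the plane structures $f(1+h)\,\biv$, where $f$ is a quasihomogeneous polynomial of finite codimension. We give a short proof of his theorem, including its explicit bases. A normal form for the vector fields tangent to $f=0$ reduces the computation to the kernel and the image of a single Euler operator. The proof uses only elementary calculus, and it is the same for holomorphic, real analytic and $\mathcal C^\infty$ germs.
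\end{abstract}

\section{Introduction}

Poisson cohomology, defined by Lichnerowicz \cite{L}, describes the infinitesimal symmetries and deformations of a Poisson structure. Near a singular point it can be hard to compute, even on a surface.

In the plane, the quadratic structures were treated by Nakanishi \cite{N} and the homogeneous polynomial ones by Roger and Vanhaecke \cite{RV}. Monnier \cite{Mo1} found bases of the cohomology of the germs
$$
\Pi_0=f\,\biv\qquad\text{and}\qquad\Pi=f(1+h)\,\biv ,
$$
where $f$ is a quasihomogeneous polynomial of finite codimension and $h$ is a quasihomogeneous polynomial of a suitable degree. This class contains Arnold's normal forms of the simple singularities \cite{A}. Monnier's proof relies on de Rham's division theorem, on the value of the top degree of the Milnor algebra and, for smooth germs, on Borel's theorem and a theorem of Roussarie about flat functions. A further iterative argument leads from $H^2(\Pi_0)$ to $H^2(\Pi)$. Qi and Zhou \cite{QZ} built on this computation to determine the Gerstenhaber algebra structure.

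For holomorphic structures there is a second approach, due to Goto \cite{G} and to Pym and Schedler \cite[\S4.4]{PS}. It compares the Poisson complex with the complex of logarithmic forms, and expresses the answer through the Jacobian ring and the cohomology of the complement of the curve $f=0$.

The proof given here needs none of the theorems above, and no exact sequence or comparison theorem. In section 2 we invert the Euler operator by an integral. In section 3 we show that a vector field tangent to $f=0$ is, in a unique way, the sum of a Hamiltonian field, a constant multiple of $H_f=f_y\partial_x-f_x\partial_y$ and a function times the Euler field. The Poisson differential sees only the last term, on which it acts as an Euler operator. In section 4 we read off $H^1$ from the kernel of this operator and $H^2$ from its image. This gives Theorems 4.5, 4.6, 4.9 and 4.11 of \cite{Mo1}, with any invertible germ in place of $1+h$.

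Several ingredients are known. The integral is that of the Poincar\'e lemma. Lemma \ref{division} is the plane case of de Rham's lemma \cite{dR}, which we prove by a standard Koszul-type argument. That the Euler field and $H_f$ generate the fields tangent to the curve is classical in Saito's theory \cite{S}, and Monnier writes cocycles in terms of them \cite[Lemma 4.3]{Mo1}. Working with the tangent fields is the idea of \cite{G,PS}, and the rescaling by an invertible function appears in \cite[\S3.2]{Mo2}. The simplification comes from the decomposition in Proposition \ref{normal}, which serves for both cohomology spaces and replaces the degree-by-degree analysis.

\section{Quasi-homogeneity}

Let $\K$ be $\R$ or $\C$. We write $\F$ for the ring of germs of functions at $0\in\K^2$, holomorphic if $\K=\C$ and either analytic or $\mathcal C^\infty$ if $\K=\R$. The corresponding module of germs of vector fields is $\X$.

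Fix positive integers $\omega_1,\omega_2$ and put
$$
W=\omega_1x\,\partial_x+\omega_2y\,\partial_y .
$$
The monomial $x^iy^j$ has {\bf degree} $i\omega_1+j\omega_2$. For $k\in\Z$, let $P_k$ be the span of the monomials of degree $k$; it may be zero. For $g\in\F$, let $g^{(k)}\in P_k$ be the part of degree $k$ of the Taylor series of $g$, and set
$$
N_k=\{g\in\F\mid g^{(k)}=0\}.
$$

\begin{lem}\label{euler}
The operator $W-k:\F\to\F$ has kernel $P_k$ and image $N_k$.
\end{lem}

\begin{proof}
Let $J$ be the ideal generated by the monomials of degree $>k$. Taylor's formula gives $\F=\bigoplus_{j\le k}P_j\oplus J$. The operator $W-k$ preserves $J$ and acts on $P_j$ as the scalar $j-k$. So it suffices to invert it on $J$. For $g\in J$, put
$$
Tg=\int_0^1t^{-k-1}g_t\,dt,\qquad\text{where }\ g_t(x,y)=g(t^{\omega_1}x,t^{\omega_2}y).
$$
The germ $g$ is a finite sum of terms $\mu a$, with $a\in\F$ and $\mu$ a monomial of some degree $j>k$. For such a term the integrand is $\mu\,t^{j-k-1}a_t$, and $j-k-1$ is a nonnegative integer. The integrand is therefore as regular as $a$, up to $t=0$ (if $a$ is real analytic, extend it to a complex polydisc). Hence $Tg\in J$, we may differentiate under the integral sign, and $t^{-k}g_t$ vanishes at $t=0$. Since $W.(g_t)=(W.g)_t=t\,\partial_tg_t$, we obtain
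\[
(W-k)Tg=T(W-k)g=\int_0^1\partial_t\big(t^{-k}g_t\big)\,dt=g.\qedhere
\]
\end{proof}

\section{Vector fields tangent to the curve}

From now on, $f\in P_d$ is a polynomial of {\bf finite codimension} $c$. This means that $Q_f=\F/I_f$ has dimension $c<\infty$, where
$$
I_f=(f_x,f_y)=\{X.f\mid X\in\X\}.
$$
In particular $f$ is not constant, so $d>0$, and Euler's relation $W.f=d\cdot f$ shows that $f\in I_f$. A nonzero polynomial is nonzero on a dense set, so it can be cancelled from an identity between germs.

For $g\in\F$ we put $H_g=g_y\partial_x-g_x\partial_y$ and $X_g=fH_g$. Comparing components, one sees that for all $X,Y\in\X$
\begin{equation}\label{cramer}
(Y.g)X-(X.g)Y=\det(X,Y)\,H_g .
\end{equation}
As $\det(H_f,W)=W.f=d\cdot f$, a particular case is
\begin{equation}\label{ham}
X_g=\tfrac1d(W.g)\,H_f-\tfrac1d(H_f.g)\,W .
\end{equation}

\begin{lem}\label{division}
If $X\in\X$ and $X.f=0$, then $X\in\F H_f$.
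\end{lem}

\begin{proof}
The powers of $x$ are linearly dependent modulo $I_f$, and a nonzero polynomial in $x$ is a power of $x$ times an invertible germ. Thus $x^m=Y.f$ for some $m\ge0$ and $Y\in\X$, and (\ref{cramer}) gives $x^mX=\beta H_f$ with $\beta\in\F$. Similarly $y^nX=\gamma H_f$ for some $n\geq 0$ and $\gamma\in\F$. It follows that $y^n\beta=x^m\gamma$, so $\partial_x^i\beta$ vanishes on the axis $x=0$ for all $i<m$. By Taylor's formula in $x$ we have $\beta=x^mb$ with $b\in\F$, and then $X=bH_f$.
\end{proof}

We call $X\in\X$ {\bf tangent} if $X.f\in f\F$. The fields $X_g$, $H_f$ and $aW$, for $g,a\in\F$, are all tangent.

\begin{prop}\label{normal}
Every tangent vector field can be written
\begin{equation}\label{nf}
X=X_g+\lambda H_f+aW,\qquad g,a\in\F,\quad\lambda\in\K,
\end{equation}
and $X$ determines $X_g$, $\lambda$ and $a$.
\end{prop}

\begin{proof}
Write $X.f=d\cdot a_0f$ with $a_0\in\F$. Then $(X-a_0W).f=0$, so $X=bH_f+a_0W$ by Lemma \ref{division}. By Lemma \ref{euler} with $k=0$, we have $b=b(0)+\frac1dW.g$ for some $g\in\F$. Now (\ref{ham}) gives
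$$
X=X_g+b(0)H_f+\big(a_0+\tfrac1dH_f.g\big)W .
$$
For uniqueness, suppose that $X_g+\lambda H_f+aW=0$. The fields $H_f$ and $W$ are independent wherever $f\ne0$, so (\ref{ham}) forces $\lambda+\frac1dW.g=0$. Evaluating at the origin, we get $\lambda=0$. Then $W.g=0$, so $g$ is constant by Lemma \ref{euler}. Hence $X_g=0$ and $a=0$.
\end{proof}

\section{Poisson cohomology}

Let $v\in\F$ with $v(0)\neq0$, and put
$$
\Pi=vf\,\biv,\qquad s=d-\omega_1-\omega_2 .
$$
The structures of \cite{Mo1} correspond to $v=1$ and, when $s>0$, to $v=1+h$ with $h\in P_s$. We fix a basis $e_1,\dots,e_r$ of $P_s$, and germs $u_1,\dots,u_c$ whose classes form a basis of $Q_f$, for instance monomials.

We identify the $2$-vector $g\,\biv$ with the function $g$. The Poisson complex of $\Pi$ is then
$$
0\longrightarrow\F\stackrel{\delta_1}{\longrightarrow}\X\stackrel{\delta_2}{\longrightarrow}\F\longrightarrow0,
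$$
with
$$
\delta_1(g)=vfH_g=vX_g,\qquad\delta_2(Y)=Y.(vf)-vf\dv Y .
$$
Its cohomology is denoted by $H^\bullet(\Pi)$, and we put $B^2=\delta_2(\X)$. Only the constants satisfy $H_g=0$, so $H^0(\Pi)=\K$.

Every vector field has the form $vX$, and the Leibniz rule gives
\begin{equation}\label{unit}
\delta_2(vX)=v^2\,(X.f-f\dv X).
\end{equation}
In particular, {\it $\delta_2(vX)$ lies in $f\F$ if and only if $X$ is tangent.} The right side of (\ref{unit}) vanishes for $X=X_g$ and for $X=H_f$, while $\dv(aW)=W.a+(\omega_1+\omega_2)a$. Hence, for a tangent field $X$ written in the form (\ref{nf}),
\begin{equation}\label{key}
\delta_2(vX)=-v^2f\,(W-s)a .
\end{equation}

\subsection{Computation of $H^1$}

\begin{theo}\label{H1}
The classes of $vH_f,\ ve_1W,\dots,ve_rW$ form a basis of $H^1(\Pi)$. Thus $\dim H^1(\Pi)=r+1$.
\end{theo}

\begin{proof}
If $vX$ is a cocycle, then $X$ is tangent. By (\ref{key}) and Lemma \ref{euler}, the cocycles are therefore exactly the fields
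$$
vX_g+\lambda\,vH_f+a\,vW,\qquad g\in\F,\quad\lambda\in\K,\quad a\in P_s .
$$
The coboundaries are the fields $vX_g$. By the uniqueness in Proposition \ref{normal}, such a cocycle is a coboundary only when $\lambda=0$ and $a=0$.
\end{proof}

\subsection{Computation of $H^2$}

\begin{theo}\label{H2}
We have $I_f=B^2\oplus fP_s$. Consequently, the classes of $e_1f,\dots,e_rf,\ u_1,\dots,u_c$ form a basis of $H^2(\Pi)$, and $\dim H^2(\Pi)=r+c$.
\end{theo}

\begin{proof}
As $X$ runs over $\X$, the germ $v^2X.f$ runs over $I_f$. Since $f\in I_f$, formula (\ref{unit}) shows that
$$
B^2+f\F=I_f .
$$
The elements of $B^2\cap f\F$ are the $\delta_2(vX)$ with $X$ tangent, so (\ref{key}) and Lemma \ref{euler} give
$$
B^2\cap f\F=fv^2N_s .
$$
The linear map $\F\to P_s$, $g\mapsto(v^{-2}g)^{(s)}$, has kernel $v^2N_s$, and on $P_s$ it is multiplication by $v(0)^{-2}\neq 0$. Hence $\F=v^2N_s\oplus P_s$. Multiplying by $f$, we find that $fP_s$ is a complement of $B^2\cap f\F$ in $f\F$. It is therefore a complement of $B^2$ in $B^2+f\F=I_f$. Finally, $u_1,\dots,u_c$ form a basis of a complement of $I_f$ in $\F$.
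\end{proof}

\subsection{Examples}

{\it Morse singularity.} Let $f=x^2\pm y^2$, with $\omega_1=\omega_2=1$. Then $s=0$ and $r=c=1$. For any invertible $v$, a basis of $H^1(\Pi)$ is given by $vH_f$ and $vW$, and a basis of $H^2(\Pi)$ by $\biv$ and $f\,\biv$.

\medskip
\noindent{\it The singularity $D_{2p+1}$, $p\geq2$.} Let $f=x^2y+y^{2p}$, with $\omega_1=2p-1$ and $\omega_2=2$. Then $s=2p-1$ and $P_s=\K x$, and $Q_f$ has the basis $1,x,y,\dots,y^{2p-1}$. So $H^1(\Pi)$ has the basis $vH_f,\ vxW$, and $H^2(\Pi)$ has the basis
$$
xf,\ 1,\ x,\ y,\ \dots,\ y^{2p-1}.
$$

\begin{rem}
In the last example $\dim H^2(\Pi)=2p+2$. The corresponding example in the arXiv version of \cite{Mo1} also counts $y^{2p}$ in the basis of $Q_f$, and finds $2p+3$. However, $2p\,y^{2p}=yf_y-\frac12xf_x$ belongs to $I_f$. The general theorems of \cite{Mo1} are not affected.
\end{rem}

\end{document}
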